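# Constraints in Age-Period-Cohort Models with Two or Three Random Effects

Claude

*Autonomous unpublished manuscript*

**Abstract**

Luo and Hodges proved that an age-period-cohort (APC) model with one random effect (RE) forces that effect's estimated level and slope to be zero. For two RE's they relied on simulation, and they conjectured that a purely linear trend is assigned to the effect with fewer levels. We prove the conjecture and extend their theorem to models with two or three RE's. In a balanced table, the estimated variance of the effect with more levels, relative to the error variance, obeys an explicit bound that is free of all linear trends. The bound is zero when that effect shows no curvature, at every noise level. For arbitrary designs and every dataset, we determine the heights of the two competing maxima of the restricted likelihood up to a bounded term. As the trend steepens, the two-RE fit converges to a one-RE fit. In large samples with curvature in both RE's, a cubic equation divides the trend, and one of the fitted RE's is at most slightly more than half linear.

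# 1. Introduction

Random effects (RE's) are a popular way to obtain estimates of age (A), period (P), and cohort (C) effects (Yang and Land 2006). Because cohort equals period minus age, the data identify the non-linear components of these effects but not their three slopes (Holford 1983). An RE model that reports three slopes must therefore be imposing a constraint.

Following an observation of O'Brien (2017), Luo and Hodges (2019) found this constraint for models with one RE (1-RE-APC models): the RE's estimated level and slope are zero. Applications usually have two RE's (2-RE-APC models), and then the constraint depends on estimated variances. Luo and Hodges simulated one such design. The restricted likelihood had two local maxima, and a purely linear cohort trend was attributed to age and period. They conjectured that period prevails over cohort because it has fewer levels.

Others have also studied the flattening of the cohort slope (see Fosse and Winship 2019). Bell and Jones (2018) used simulations and subsamples to trace it to the ranges of periods and cohorts in the data. Matsumoto (2023), building on work of Sakaguchi and Nakamura, showed that the RE penalty weights each slope by its sum of squared index values, and he compared these weights with the variances held fixed. To our knowledge, no theorem describes the constraint once the variances are estimated.

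This paper makes three contributions. First, we prove an exact finite-sample form of the conjecture for balanced tables of every size and every choice of two RE's (Theorem 2). We also show that this form can fail when cell counts are unequal.

Second, for arbitrary designs we give a criterion that determines, outside a band of bounded width, which RE receives the trend (Theorem 3). It yields the conjecture in every design once the trend is steep enough, and it explains the two local maxima. The argument extends to three RE's (Theorem 4).

Third, we find the large-sample limit of the estimates and a sharp inequality that this limit satisfies (Theorem 5).

Section 2 sets up the models, Sections 3 to 5 take the three contributions in turn, and Section 6 discusses them.

# 2. RE-APC Models: The Constraint and the Estimation Procedure

## 2.1 The Constraint for Given Variances

Let effect $e\in\{A,P,C\}$ have $k_e\ge3$ levels, indicator matrix $Z_e$, and coefficient vector $u_e$. Let $\ell_e$ list the centered ages or dates of its levels. Put $S_e=\ell_e'\ell_e$, and call $s_e=\ell_e'u_e/S_e$ the effect's slope. The APC identity says that

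$$Z_A\ell_A-Z_P\ell_P+Z_C\ell_C\ \text{ is a constant vector.}\tag{1}$$

The fixed-effect design matrix $W$ may include covariates. Its column space contains the intercept and $Z_e\ell_e$ for each effect that is not random. The RE's are independent, with $u_e\sim N(0,\sigma_e^2I)$. Given the variances, the estimates minimize

$$\mathcal L\Big(W\beta+\sum_eZ_eu_e\Big)+\sum_e\|u_e\|^2/\sigma_e^2,\tag{2}$$

where the sums run over the RE's and $\mathcal L$ is minus twice the log likelihood. An RE with variance zero is estimated as zero.

**Theorem 1.** *For any function $\mathcal L$ and any positive RE variances, every minimizer of (2) has $\mathbf 1'\hat u_e=0$ for each RE, and*

$$\frac{S_A\hat s_A}{\sigma_A^2}-\frac{S_P\hat s_P}{\sigma_P^2}+\frac{S_C\hat s_C}{\sigma_C^2}=0,\tag{3}$$

*where the terms for fixed effects are omitted.*

*Proof.* Adding $t\mathbf 1$ to $u_e$ and subtracting $t$ from the intercept leaves $\mathcal L$ unchanged. By (1), so does adding $t\ell_A,-t\ell_P,t\ell_C$ to the three effects and adjusting the intercept. In each case the penalty must have derivative zero at $t=0$. ∎

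With one RE, this is the theorem of Luo and Hodges. The proof uses their idea of moving along a redundancy. Restrictions of this kind are familiar in mixed models (Searle 1997), and the $S_e$ are Matsumoto's weights. The main task is to determine which variances the data put into (3).

## 2.2 The Restricted Likelihood of a 2-RE-APC Model

From now on, the errors are modeled as independent $N(0,\sigma_0^2)$. A *REML estimate* is a global maximizer of the restricted likelihood (RL).

Label the RE's 1 and 2. Let $M$ be the projection onto the orthogonal complement of the columns of $W$, and let $n_0$ be its rank. We replace $y$ by $My$ and work in the range of $M$. With

$$K_e=MZ_eZ_e'M,\qquad V=\sigma_0^2I+\sigma_1^2K_1+\sigma_2^2K_2,$$

minus twice the log RL is $\log\det V+y'V^{-1}y$ plus a constant. The estimates $\hat u_e=\sigma_e^2Z_e'V^{-1}y$ are the conditional means of the $u_e$ given $y$ (Searle, Casella, and McCulloch 1992).

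If the RE's are A and C, reverse the sign of $\ell_A$. Then (1) gives $MZ_1\ell_1=MZ_2\ell_2$ for each choice of RE's. We assume that the usual redundancies are the only ones:

> **(I)** $M(Z_1u_1+Z_2u_2)=0$ only if $(u_1,u_2)$ is a linear combination of $(\mathbf 1,0)$, $(0,\mathbf 1)$, and $(\ell_1,-\ell_2)$.

This holds for a complete table with equal interval widths and no covariates. Indeed, if the three effects sum to zero in every cell, comparing cell $(i,j)$ with cell $(i+1,j+1)$ shows that the A and P effects are linear, and hence so is the C effect. Under (I), $K_e$ has rank $k_e-1$.

Write $u_e=\bar u_e\mathbf 1+s_e\ell_e+\sqrt{S_e}\,\Delta_e\xi_e$, where the columns of $\Delta_e$ are an orthonormal basis of the vectors orthogonal to $\mathbf 1$ and $\ell_e$. We call $\xi_e$ the *curvature* of effect $e$ and $s_1+s_2$ the *drift*. Under the model, $s_e$ and the $k_e-2$ entries of $\xi_e$ are independent, with common variance

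$$v_e=\sigma_e^2/S_e.$$

By (I), $M(Z_1u_1+Z_2u_2)=X\theta$, where $\theta=(\xi_1,\,s_1+s_2,\,\xi_2)$ and $X$ has full column rank $N=k_1+k_2-3$.

Let $T=(x_1,D,x_2)$ be the least-squares estimate of $\theta$. Let RSS be its residual sum of squares, on $\nu=n_0-N$ degrees of freedom. We assume throughout that $\mathrm{RSS}>0$, so that $\nu\ge1$.

Write $(X'X)^{-1}=\omega\Omega$, where $\Omega$ has largest eigenvalue 1 and smallest eigenvalue $1/\kappa$. Put

$$v_0=\omega\sigma_0^2,\qquad \epsilon^2=\omega\,\mathrm{RSS}/\nu.$$

Thus $\epsilon$ is the scale of the standard errors of $T$. Under the model, $T$ is independent of the residuals and has covariance

$$\Sigma=\Gamma+v_0\Omega,\qquad \Gamma=\operatorname{diag}(v_1I,\ v_1+v_2,\ v_2I).$$

Up to a term free of the variances, minus twice the log RL is therefore

$$f=\log\det\Sigma+T'\Sigma^{-1}T+\nu\,\phi(v_0/\epsilon^2),\qquad \phi(z)=\log z+1/z-1\ge0.\tag{4}$$

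Taking conditional means gives

$$\hat\theta=\Gamma\Sigma^{-1}T,\qquad \hat s_e=v_e\,(\Sigma^{-1}T)_D,\tag{5}$$

where the subscript $D$ selects the drift coordinate. In particular, effect 2 receives the share $w=v_2/(v_1+v_2)$ of the fitted drift.

# 3. Constraints in Balanced Tables

## 3.1 A Bound for Every Dataset

Call a design *balanced* if it is a complete table of $a$ ages by $p$ periods, with equal interval widths and equal cell counts, and $W$ consists of the indicators of the third effect. When C is random, we also allow $W$ to span any space of functions of the third effect that contains the linear functions. This covers the common specification with a quadratic in age.

Suppose $k_1<k_2$. Let $Q$ be the increase in RSS when the least-squares fit is restricted to $\xi_2=0$, so that $Q$ is the usual sum of squares for the curvature of effect 2. Define a function of the design alone by

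$$g(t)=\log\det(I+tK_2)-\log\det(I+tK_1),\qquad t\ge0.$$

**Theorem 2.** *In a balanced design with $k_1<k_2$, the function $g$ increases strictly from $0$ to $\infty$. For every dataset, every REML estimate satisfies*

$$g(\hat\sigma_2^2/\hat\sigma_0^2)\le n_0\log(1+Q/\mathrm{RSS}),\qquad S_2\hat s_2^2\le\|\hat u_2\|^2\le(k_2-1)\hat\sigma_2^2.\tag{6}$$

*In particular, if $Q=0$, then $\hat\sigma_2^2=0$ and $\hat u_2=0$.*

Neither $Q$ nor RSS changes when we add linear trends to the data, or any pattern at all in effect 1. If the true effect 2 is linear, then $\nu Q/\{(k_2-2)\mathrm{RSS}\}$ has the $F_{k_2-2,\nu}$ distribution. In that case (6) bounds $\|\hat u_2\|/\hat\sigma_0$ by a quantity whose distribution depends on neither the true slope nor the noise level.

## 3.2 Intuition and Proof

In a balanced table, a unit of variance in effect 2 contributes at least as much total variation as a unit in effect 1. Effect 2 spreads this variation over more directions, and the log determinant charges more for that. Unless the data vary in those extra directions, it pays to move all of effect 2's variance to effect 1. The proof has four steps.

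**Step 1: Three properties of the design.** Put $\bar\mu=\operatorname{tr}K_1/(k_1-1)$. We claim that

- (i) $\operatorname{tr}K_2\ge\operatorname{tr}K_1$;
- (ii) all eigenvalues of $K_2$ are at most $\bar\mu$;
- (iii) $z'K_2z\le z'K_1z$ for all $z$ in the range of $K_1$.

Replicating every cell multiplies both $K_e$ by the same constant on the space of cell means, and both vanish on its complement. So we may assume one observation per cell.

Two distinct cells never share the levels of two effects. Hence, if $I-M$ averages within the $k_3$ levels of the third effect, then $\operatorname{tr}\{(I-M)Z_eZ_e'\}=k_3$. This gives $\operatorname{tr}K_e=ap-k_3$ for both RE's.

*Suppose C is random.* By symmetry, take effect 1 to be P. Centered period vectors are orthogonal to all functions of age, so $K_1$ is $a$ times a projection of rank $p-1$, and $\bar\mu=a$. A cohort has at most $a$ cells, so the eigenvalues of $K_2$ are at most $a$. This gives (ii) and (iii). Reducing the span of $W$ leaves $\operatorname{tr}K_1$ unchanged and cannot decrease $\operatorname{tr}K_2$, which gives (i).

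*Suppose C is fixed.* By symmetry, take $p<a$, so that effect 1 is P and effect 2 is A. Both traces equal $(a-1)(p-1)$, so $\bar\mu=a-1\ge p$. An age group has $p$ cells, so (i) and (ii) hold.

For (iii), write $z=MZ_Pu$ with $\mathbf 1'u=0$. Put $m=(I-M)Z_Pu$ and $G=Z_P'(I-M)Z_P$. The matrix $G$ is positive semidefinite and $G\mathbf 1=a\mathbf 1$, so $G$ preserves centered vectors. Also,

$$Z_A'z=-Z_A'm,\qquad Z_P'z=(aI-G)u.$$

The entries of $m$ sum to zero, so its projections onto functions of age and onto functions of period are orthogonal. Therefore

$$\|Z_A'm\|^2/p+\|Gu\|^2/a\le\|m\|^2=u'Gu.\tag{7}$$

For any $a\ge p$, a cohort seen in all periods contributes zero to $\|m\|^2$. The other cohorts are seen in the period sets $\{1,\dots,j\}$ and $\{j+1,\dots,p\}$, for $1\le j<p$. So the restriction of $G$ to centered vectors is the same for all $a\ge p$.

When $a=p$, the row sums of $m$ are its column sums in reverse order, because $m$ is constant within cohorts. Then (7) reads $2\|Gu\|^2/p\le u'Gu$. Hence the eigenvalues $\lambda$ of $G$ on centered vectors lie in $[0,p/2]$. For general $a\ge p$ they satisfy $p\lambda/a\le a-\lambda$, and (7) gives

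$$z'K_2z=\|Z_A'm\|^2\le\frac pa\,u'G(aI-G)u\le u'(aI-G)^2u=z'K_1z.$$

**Step 2: The function $g$ increases.** Fix $t>0$ and let $\psi(\lambda)=\lambda/(1+t\lambda)$, which is strictly concave with $\psi(0)=0$. Then $g'(t)=\operatorname{tr}\psi(K_2)-\operatorname{tr}\psi(K_1)$. By (ii), (i), and Jensen's inequality, in that order,

$$\operatorname{tr}\psi(K_2)\ge\frac{\psi(\bar\mu)}{\bar\mu}\operatorname{tr}K_2\ge(k_1-1)\psi(\bar\mu)\ge\operatorname{tr}\psi(K_1).$$

Equality in the first two places would force $K_2$ to have rank $k_1-1$, whereas its rank is $k_2-1$. Thus $g'(t)>0$. Finally, $g(0)=0$, and $g(t)=(k_2-k_1)\log t+O(1)$ as $t\to\infty$.

**Step 3: Move the variance to effect 1.** Put $t_e=\sigma_e^2/\sigma_0^2$ and

$$B=I+t_1K_1+t_2K_2,\qquad \tilde B=I+(t_1+t_2)K_1.$$

After $\sigma_0^2$ is profiled out, REML minimizes

$$\mathcal P(t_1,t_2)=\log\det B+n_0\log(y'B^{-1}y).\tag{8}$$

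Let $\Pi$ project onto the range of $K_1$. For any vector $x$, the vector $z=\tilde B^{-1}\Pi x$ lies in that range. So by (iii),

$$x'B^{-1}x\ge2z'x-z'Bz\ge2z'x-z'\tilde Bz=x'\Pi\tilde B^{-1}\Pi x.\tag{9}$$

Since $K_1=\Pi K_1\Pi$, it follows that

$$\frac{\partial}{\partial t_1}(\log\det B-\log\det\tilde B)=\operatorname{tr}(B^{-1}K_1)-\operatorname{tr}(\tilde B^{-1}K_1)\ge0.$$

The difference of log determinants is therefore at least its value at $t_1=0$, which is $g(t_2)$.

Now decompose $y=y_1+y_2+y_3$ orthogonally, where $y_1=\Pi y$ and $y_3$ is the least-squares residual. Then $\|y_2\|^2=Q$, $\|y_3\|^2=\mathrm{RSS}$, and $By_3=y_3$. Put $R=y_1'\tilde B^{-1}y_1+\mathrm{RSS}$. Applying (9) to $y_1+y_2$ gives $y'B^{-1}y\ge R$. On the other hand,

$$y'\tilde B^{-1}y=R+Q\le R(1+Q/\mathrm{RSS}).$$

Hence

$$\mathcal P(t_1,t_2)-\mathcal P(t_1+t_2,0)\ge g(t_2)-n_0\log(1+Q/\mathrm{RSS}).$$

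At a global minimizer the left side is at most zero. This proves the first part of (6).

**Step 4: Bound the fitted effect.** There is nothing to prove if $\hat\sigma_2^2=0$. Otherwise, the score equation for $\sigma_2^2$ is $y'V^{-1}K_2V^{-1}y=\operatorname{tr}(V^{-1}K_2)$. Thus

$$\|\hat u_2\|^2=\hat\sigma_2^2\operatorname{tr}(\hat\sigma_2^2V^{-1}K_2)\le(k_2-1)\hat\sigma_2^2,$$

because $\hat\sigma_2^2V^{-1}K_2$ has rank $k_2-1$ and eigenvalues in $[0,1]$. The inequality $S_2\hat s_2^2\le\|\hat u_2\|^2$ is Cauchy–Schwarz. ∎

## 3.3 Equal Cell Counts Cannot Be Dropped

With unequal counts, C can take a purely linear trend away from P. Consider a $3\times3$ table with A fixed. Put $h$ observations in each of the age-period cells $(1,1),(1,2),(2,2),(2,3)$, and one observation in every other cell. The large cells cover three periods but only two cohorts. Let the cell means be $\zeta j/\sqrt h$ in period $j$, for any fixed $\zeta>1$, and let $\mathrm{RSS}=\nu$. Then $Q=0$.

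We show that $\hat\sigma_P^2=0<\hat\sigma_C^2$ for all large $h$. Set $t_e=z_e/h$. Up to a constant, (8) equals

$$\log\det B+n_0\log(1+y_1'B^{-1}y_1/\nu).$$

Both $\det B$ and $y_1'B^{-1}y_1$ are smooth functions of $(z_P,z_C)$ and of the Gram matrix of $h^{-1/2}M(Z_P\,|\,Z_C)$. As $h\to\infty$, this Gram matrix converges to that of the two within-age contrasts between large cells. In those two coordinates, the limits of $K_P/h$, $K_C/h$, and $y_1$ are

$$\begin{pmatrix}1&-1/2\\-1/2&1\end{pmatrix},\qquad\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad\frac{\zeta}{\sqrt2}\begin{pmatrix}1\\1\end{pmatrix}.$$

So the criterion converges, together with its gradient and uniformly on bounded sets, to

$$\log(1+3z_P/2)+\log z+\zeta^2/z,\qquad z=1+z_P/2+2z_C.$$

The minimizers stay bounded, since the criterion is at least $\log\{1+\operatorname{tr}(B-I)\}$ and is bounded at the origin. The limit has the unique minimizer $z_P=0$, $z_C=(\zeta^2-1)/2$, where its derivative in $z_P$ is $3/2>0$. The claim follows.

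# 4. Constraints in Arbitrary Designs

## 4.1 Which Effect Receives the Trend

We now assume only (I), which allows unequal counts, empty cells, unequal spacing, and covariates. Either effect may have more levels. Define

$$\rho_e=\|x_e\|^2+\epsilon^2,\qquad \Theta=D^2+\|x_1\|^2+\|x_2\|^2+\epsilon^2,$$

$$\Lambda=(k_2-2)\log(\Theta/\rho_2)-(k_1-2)\log(\Theta/\rho_1).\tag{10}$$

These quantities all come from an ordinary least-squares fit. Split the parameter space into the halves $H_1=\{v_1\ge v_2\}$ and $H_2=\{v_2\ge v_1\}$. On $H_e$, effect $e$ receives at least half of the fitted drift.

**Theorem 3.** *There is a constant $C_0$, depending only on $k_1$, $k_2$, and $\kappa$, such that the following hold for every dataset.*

*(a) The RL attains a maximum on $H_1$. At every such maximum,*

$$|\hat s_2|\le C_0\,\rho_2/\sqrt\Theta,\qquad|\hat s_1+\hat s_2-D|\le C_0\,\epsilon.$$

*If $\Theta>C_0\rho_2$, this point has $v_1>v_2$ and is a local maximum of the RL on the whole parameter space. The same holds with the labels exchanged.*

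*(b) The heights of the two maxima satisfy*

$$\Big|\max_{H_1}\log\mathrm{RL}-\max_{H_2}\log\mathrm{RL}-\Lambda/2\Big|\le C_0.$$

Whenever the drift is large relative to the curvatures and standard errors, the RL therefore has at least two local maxima. Each nearly obeys the 1-RE constraint for one of the effects. The sign of $\Lambda$ selects the global maximum when $|\Lambda|>2C_0$. If $k_1=k_2$, then $\Lambda$ does not involve the drift. Otherwise we obtain the following.

**Corollary.** *Let $k_1<k_2$. There is a constant $C_1$, depending only on $k_1$, $k_2$, and $\kappa$, such that every REML estimate has these properties.*

*(a) If $\Theta^{k_2-k_1}>C_1\,\rho_2^{k_2-2}/\rho_1^{k_1-2}$, then $|\hat s_2|\le C_1\rho_2/\sqrt\Theta$.*

*(b) Whatever the drift, $\hat s_2^2\le C_1\,\rho_2\max\{1,(\rho_2/\rho_1)^{(k_1-2)/(k_2-k_1)}\}$.*

*(c) Add an increasingly steep linear trend in either RE to a fixed dataset, so that $|D|\to\infty$. Every limit point of $(\hat\sigma_0^2,\hat\sigma_2^2,\hat u_2)$ is a REML fit of the 1-RE-APC model in which effect 1 is fixed. Along the corresponding subsequence, $D\hat s_2\to(k_1-1)\lim\hat\sigma_2^2/S_2$.*

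By (c), steepening a true trend in the effect with more levels eventually drives its estimated slope to zero. The spacing of the levels affects how steep the trend must be, but the numbers of levels alone decide the outcome.

## 4.2 Intuition and Proof

To carry the drift, an RE needs a variance of order $\Theta$. All $k_e-2$ of its curvature coordinates share that variance, although they need only about $\rho_e$. The excess adds about $(k_e-2)\log(\Theta/\rho_e)$ to (4), and $\Lambda$ compares these two costs. The mechanism resembles the way tail weights resolve a conflict between two sources of information in Bayesian inference (Dawid 1973; O'Hagan 1979).

The following lemma makes the accounting precise. We write $\preceq$ for the positive semidefinite order, and $x\asymp x'$ when $x/x'$ is bounded above and away from zero.

**Lemma.** *Let $T=(T_1,\dots,T_J)$ have blocks of dimensions $d_j\ge1$, and put $\Theta_j=\epsilon^2+\sum_{l\ge j}\|T_l\|^2$. On $H=\{v_1\ge\dots\ge v_J\ge0,\ v_0>0\}$, let $\Sigma$ be continuous and satisfy*

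$$b^{-1}E\preceq\Sigma\preceq bE,\qquad E=\operatorname{diag}(U_jI_{d_j}),\qquad U_j=v_j+v_0,$$

*for some $b\ge2$. Then the function $f$ in (4) attains its minimum on $H$, and*

$$\min_Hf=\sum_jd_j\log\Theta_j+O(1).$$

*At every minimizer, $v_0\asymp\epsilon^2$, $U_j\asymp\Theta_j$, and the entries of block $j$ of $\Sigma^{-1}T$ are $O(\Theta_j^{-1/2})$. All constants depend only on $b$ and $d_1,\dots,d_J$.*

*Proof.* Put $f_*=\sum_jd_j\log\Theta_j$, $z_j=U_j/\Theta_j$, and $z_0=v_0/\epsilon^2$. The point $v_j=\Theta_j$, $v_0=\epsilon^2$ lies in $H$. There $1\le z_j\le2$ and $\phi(z_0)=0$, so $f\le f_*+O(1)$.

For a lower bound, the ordering $U_1\ge\dots\ge U_J\ge v_0$ gives

$$\sum_l\|T_l\|^2/U_l+1/z_0\ge1/z_j\qquad\text{for each }j\ge1.$$

Also, $\nu\phi(z_0)\ge\phi(z_0)\ge\log z_0+1/(2z_0)+1/(bz_0)-1$. Combining these facts with the bounds on $\Sigma$, we get

$$f-f_*\ge\sum_{j=1}^J\Big(d_j\log z_j+\frac1{Jbz_j}\Big)+\Big(\log z_0+\frac1{2z_0}\Big)-O(1).$$

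Each bracket is bounded below and tends to infinity as its argument tends to $0$ or $\infty$. So the minimum is attained, it equals $f_*+O(1)$, and $z_j\asymp1$ for all $j\ge0$ at any minimizer.

At such a point $T'\Sigma^{-1}T=O(1)$. For a coordinate $i$ in block $j$, Cauchy–Schwarz gives $(\Sigma^{-1}T)_i^2\le(\Sigma^{-1})_{ii}\,T'\Sigma^{-1}T=O(1/\Theta_j)$. ∎

*Proof of Theorem 3.*

**Step 1: Apply the lemma.** On $H_1$, take $T_1=(x_1,D)$ and $T_2=x_2$. Then $\Theta_1=\Theta$ and $\Theta_2=\rho_2$. Since $U_1\le v_1+v_2+v_0\le2U_1$, we have $\kappa^{-1}E\preceq\Sigma\preceq2E$. Thus

$$\min_{H_1}f=(k_1-1)\log\Theta+(k_2-2)\log\rho_2+O(1).$$

Exchanging the labels and subtracting gives $\min_{H_2}f-\min_{H_1}f=\Lambda+O(1)$. This proves (b).

**Step 2: Bound the slopes.** At a minimizer on $H_1$, we have $v_2=O(\rho_2)$ and $(\Sigma^{-1}T)_D=O(\Theta^{-1/2})$. Equation (5) gives the bound on $\hat s_2$. Moreover, $T-\hat\theta=v_0\Omega\Sigma^{-1}T=O(\epsilon)$, because $\Theta_j\ge\epsilon^2$. Its drift coordinate gives the second bound in (a).

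**Step 3: Exclude the dividing line.** If $v_1=v_2$ at the minimizer, then $\Theta\asymp U_1=U_2\asymp\rho_2$. This is impossible once $\Theta/\rho_2$ exceeds a constant. The minimizer then has $v_1>v_2$, so it is a local minimizer on the whole parameter space. ∎

*Proof of the Corollary.* The condition in (a) says that $\Lambda>\log C_1$. For large $C_1$, Theorem 3(b) excludes a global maximum in $H_2$, and Theorem 3(a) gives the bound.

For (b), a global maximum in $H_1$ has $\hat s_2^2=O(\rho_2^2/\Theta)=O(\rho_2)$. A global maximum in $H_2$ has $\hat s_2^2=O(\Theta)$ and $\Lambda\le2C_0$. The latter inequality gives $\Theta=O\{\rho_2(\rho_2/\rho_1)^{(k_1-2)/(k_2-k_1)}\}$.

For (c), adding the trend changes $D$ but not $x_1$, $x_2$, or RSS. So the estimate eventually lies in $H_1$. By the lemma, $v_2$ stays bounded, while $z=v_1/D^2$ and $v_0$ stay in compact subsets of $(0,\infty)$.

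Divide the coordinates $(x_1,D)$ by $D$. Uniformly on such sets, the rescaled $T$ tends to $(0,1,x_2)$ and the rescaled $\Sigma$ tends to $\operatorname{diag}(zI_{k_1-1},\Sigma_{22})$, where $\Sigma_{22}$ is the block of $\Sigma$ for $x_2$. Hence $f-(k_1-1)\log D^2$ converges uniformly to

$$\big\{(k_1-1)\log z+1/z\big\}+\big\{\log\det\Sigma_{22}+x_2'\Sigma_{22}^{-1}x_2+\nu\phi(v_0/\epsilon^2)\big\}.$$

Limit points minimize each term in braces. The first gives $z\to1/(k_1-1)$. The second is the REML criterion when effect 1 is fixed, since the error contrasts are then $x_2$ and the residuals.

Finally, (5) gives $\hat\xi_2-v_2\Sigma_{22}^{-1}x_2\to0$ and $D\hat s_2-v_2/z\to0$. The vector $v_2\Sigma_{22}^{-1}x_2$ is the fitted curvature in the 1-RE model, whose fitted level and slope are zero. ∎

## 4.3 The Examples of Luo and Hodges

Luo and Hodges simulated 5 periods and 10 cohorts with error standard deviation $\sigma=0.01$. The true cohort effect had linear component 1 and quadratic component $m$.

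For $m=0$, Theorem 3 puts the period maximum higher than the cohort maximum by $5\log(1/\sigma)+O_P(1)$ as $\sigma\to0$. The leading term is 23 at $\sigma=0.01$, and they observed about 20. For $\sigma\le m\le1$, we have $\Lambda=16\log(1/m)-6\log(1/\sigma)+O_P(1)$. The global maximum thus changes sides when $m$ is of order $\sigma^{3/8}\approx0.18$, and their Table 5 shows the first changes at $m=0.3$. These comparisons concern orders of magnitude only.

Their analysis of political views (their Table 2A) has 12 age groups, 9 periods, and 20 cohorts. Each of its three 2-RE fits is close to the 1-RE fit that keeps only the effect with more levels random. This is the pattern in part (c) of the Corollary.

## 4.4 Three Random Effects

Let all three effects be random, and reverse the sign of $\ell_P$ in (1), so that $\sum_eMZ_e\ell_e=0$. Assume that this relation and the three levels are the only redundancies, and that $\mathrm{RSS}>0$.

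**Theorem 4.** *Suppose one effect has more levels than each of the others, as C does in a complete table. Add $t\sum_ec_eZ_e\ell_e$ to a fixed dataset, with $c_A,c_P,c_C$ distinct. As $t\to\infty$, the REML fit gives that effect a slope of $O(1/t)$.*

*Proof.* The identified parameters are now the three curvatures and the differences between slopes. Consider the region $v_i\ge v_j\ge v_l$. Let $D_{il}$ and $D_{jl}$ be the least-squares estimates of $s_i-s_l$ and $s_j-s_l$, and take

$$T_1=(x_i,D_{il}),\qquad T_2=(x_j,D_{jl}),\qquad T_3=x_l.$$

The derivation of (4) applies, with an additive term that does not depend on $t$. The two slope differences have covariance $\operatorname{diag}(v_i,v_j)+v_l\mathbf 1\mathbf 1'$, which lies between $\operatorname{diag}(v_i,v_j)$ and three times that matrix. So the lemma applies, with $\Theta_1\asymp\Theta_2\asymp t^2$ and $\Theta_3$ fixed.

The minimum over this region is therefore $(k_i+k_j-2)\log t^2+O(1)$. Comparing the six regions shows that, for large $t$, effect $l$ is the one with the most levels. Its fitted slope is $-v_l$ times the sum of the two slope coordinates of $\Sigma^{-1}T$. By the lemma, $v_l=O(1)$ and both coordinates are $O(1/t)$. ∎

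# 5. Constraints in Large Samples

We return to two RE's, with $k_1\le k_2$. Let the true effects be fixed vectors with drift $\delta\ne0$ and squared curvatures $R_e=\|\xi_e\|^2$. Let the errors be independent and normal with a common variance. Suppose that either this variance tends to zero or the design is replicated more and more times. In both cases $\Omega$ is unchanged, $\epsilon\to0$ in probability, and $T-\theta=O_P(\epsilon)$.

Write $\alpha=k_1-2$ and $\gamma=k_2-2$, so that $N=\alpha+\gamma+1$. For $0<w<1$, define

$$F(w)=N\log\Big(\delta^2+\frac{R_1}{1-w}+\frac{R_2}{w}\Big)+\alpha\log(1-w)+\gamma\log w.$$

**Theorem 5.** *For REML estimates, the fitted drift and curvatures converge in probability to the true ones. The drift is divided as follows.*

*(a) If $R_2=0$, and either $R_1>0$ or $k_1<k_2$, then $\hat s_2=O_P(\epsilon^2)$. If $R_1=0<R_2$, then $\hat s_1=O_P(\epsilon^2)$. If $R_1=R_2=0$ and $k_1=k_2$, then $\min_e|\hat s_e|=O_P(\epsilon^2)$.*

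*(b) If $R_1,R_2>0$, the distance from $\hat w$ to the set of global minimizers of $F$ tends to zero in probability. The function $F$ has at most two local minimizers, and they are roots of the cubic*

$$\Psi(w)=R_1w(\gamma+w)-R_2(1-w)(\alpha+1-w)+\delta^2w(1-w)\{\gamma-(\alpha+\gamma)w\}.\tag{11}$$

*(c) If $R_1,R_2>0$, then at every local minimizer $w$ of $F$, the slopes $s_1=(1-w)\delta$ and $s_2=w\delta$ satisfy*

$$\min_{e=1,2}\ \frac{s_e^2}{s_e^2+R_e}\le\frac12+\frac1{2N}.\tag{12}$$

*For each $k_1$ and $k_2$, no smaller constant makes this statement true.*

The ratio in (12) is the fraction of a fitted effect's sum of squares that lies in its linear component. With 9 periods and 20 cohorts, one of the two fitted RE's is therefore less than 52% linear in the limit, even if both true effects are almost straight lines.

*Proof.* Step 2 of the proof of Theorem 3 showed that $\hat\theta-T=O(\epsilon)$. This gives the first assertion.

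**Step 1: A true curvature is zero.** If $R_e=0$, then $\epsilon^2\le\rho_e=O_P(\epsilon^2)$. Otherwise $\rho_e\to R_e$. Also, $\Theta$ has a positive limit. Hence $\Lambda\to\infty$ in the first case of (a), and $\Lambda\to-\infty$ in the second. Theorem 3 gives both claims. The third case needs only Theorem 3(a).

**Step 2: Both true curvatures are non-zero.** By the lemma, $\hat v_0=O(\epsilon^2)$, and $(\hat v_1,\hat v_2)$ lies in a fixed compact subset of $(0,\infty)^2$ with probability tending to one. Uniformly on such sets, $f=f_\infty+\nu\phi(v_0/\epsilon^2)+o_P(1)$, where

$$f_\infty=\alpha\log v_1+\frac{R_1}{v_1}+\gamma\log v_2+\frac{R_2}{v_2}+\log\tau+\frac{\delta^2}{\tau},\qquad\tau=v_1+v_2.$$

Substitute $v_1=(1-w)\tau$ and $v_2=w\tau$. Minimizing over $\tau$ gives $F(w)$ plus a constant, and $F$ tends to infinity at both endpoints.

Now compare the REML estimate with a minimizer of $f_\infty$, paired with $v_0=\epsilon^2$. Because $\phi\ge0$ and $\phi(1)=0$, we obtain $F(\hat w)\le\min F+o_P(1)$. This proves the convergence in (b). Differentiation gives

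$$F'(w)=\frac{\Psi(w)}{w^2(1-w)^2\{\delta^2+R_1/(1-w)+R_2/w\}}.$$

So $F$ has at most three critical points, and hence at most two local minimizers.

**Step 3: Prove (12).** A local minimizer of $F$, with its optimal $\tau$, is a local minimizer of $f_\infty$. Put $\eta=\delta^2/\tau-1$. The first-order conditions are

$$R_1/v_1=\alpha-(1-w)\eta,\qquad R_2/v_2=\gamma-w\eta.\tag{13}$$

The second derivative in the direction $(1,-1)$ is non-negative. By (13), this says that

$$\frac{\alpha-2(1-w)\eta}{v_1^2}+\frac{\gamma-2w\eta}{v_2^2}\ge0.$$

Let $\mu=\max\{\alpha/(1-w),\,\gamma/w\}$, and note that $\mu\ge\alpha+\gamma=N-1$. Multiplying the last display by $\tau^2w(1-w)$ gives

$$2\eta\le\frac{\alpha w}{1-w}+\frac{\gamma(1-w)}{w}\le\mu.$$

Suppose (12) fails. Then $s_e^2>qR_e$ for both effects, where $q=(N+1)/(N-1)$. We have $s_1^2/v_1=(1-w)(1+\eta)$ and $s_2^2/v_2=w(1+\eta)$. Together with (13), these give

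$$q\mu<1+(1+q)\eta\le1+(1+q)\mu/2.$$

Thus $\mu<2/(q-1)=N-1$, a contradiction.

**Step 4: The constant is sharp.** Take $R_1=\alpha^2$, $R_2=\gamma^2$, and $w=\gamma/(N-1)$. Then $\Psi(w)=0$ and

$$\Psi'(w)=\alpha\gamma\{N+1-\delta^2/(N-1)\}.$$

So $w$ is a strict local minimizer whenever $\delta^2<N^2-1$. Both ratios $s_e^2/R_e$ equal $\delta^2/(N-1)^2$, which tends to $q$ as $\delta^2$ increases to $N^2-1$. ∎

Equation (11) is similar in spirit to the cubic likelihood equation of the Behrens–Fisher problem (Sugiura and Gupta 1987). Henn and Hodges (2014) give other examples of restricted likelihoods with several maxima.

# 6. Conclusions and Discussion

The zero-slope constraint of the 1-RE-APC model persists when more effects are made random. With a steep trend, a 2-RE-APC model in effect chooses between two 1-RE models, and it flattens the effect with more levels. In a balanced table, that effect is removed exactly whenever it shows no curvature. With enough curvature it can take the trend instead, and Equation (10) says how much is needed.

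More data do not help. The limit in Theorem 5 depends on the two true slopes only through their sum. It divides that sum according to the curvatures and the numbers of levels, which place no restriction on the true division.

Our results have limits. Theorem 1 holds for any outcome distribution, but Theorems 2 to 5 concern normal-error models fitted by REML. We have not optimized the constant in Theorem 3. Theorem 4 excludes trends that a single effect could carry alone. Finally, software may stop at the lower of the two local maxima in Theorem 3. Because those maxima assign the trend to opposite effects, analysts who fit these models should start the optimizer in both halves of the parameter space.

**References**

Bell, Andrew and Kelvyn Jones. 2018. "The Hierarchical Age–Period–Cohort Model: Why Does It Find the Results That It Finds?" *Quality & Quantity* 52(2):783–99.

Dawid, A. P. 1973. "Posterior Expectations for Large Observations." *Biometrika* 60(3):664–67.

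Fosse, Ethan and Christopher Winship. 2019. "Analyzing Age-Period-Cohort Data: A Review and Critique." *Annual Review of Sociology* 45:467–92.

Henn, Lisa and James S. Hodges. 2014. "Multiple Local Maxima in Restricted Likelihoods and Posterior Distributions for Mixed Linear Models." *International Statistical Review* 82(1):90–105.

Holford, Theodore R. 1983. "The Estimation of Age, Period and Cohort Effects for Vital Rates." *Biometrics* 39(2):311–24.

Luo, Liying and James S. Hodges. 2019. "Constraints in Random Effects Age-Period-Cohort Models." arXiv:1904.07672.

Matsumoto, Yuta. 2023. "Systematic Simulation of Age-Period-Cohort Analysis: Demonstrating Bias of Bayesian Regularization." arXiv:2310.07124.

O'Brien, Robert M. 2017. "Mixed Models, Linear Dependency, and Identification in Age-Period-Cohort Models." *Statistics in Medicine* 36(16):2590–2600.

O'Hagan, Anthony. 1979. "On Outlier Rejection Phenomena in Bayes Inference." *Journal of the Royal Statistical Society, Series B* 41(3):358–67.

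Searle, Shayle R. 1997. "Built-In Restrictions on Best Linear Unbiased Predictors (BLUP) of Random Effects in Mixed Models." *The American Statistician* 51(1):19–21.

Searle, Shayle R., George Casella, and Charles E. McCulloch. 1992. *Variance Components*. Wiley.

Sugiura, Nariaki and A. K. Gupta. 1987. "Maximum Likelihood Estimates for Behrens–Fisher Problem." *Journal of the Japan Statistical Society* 17:55–60.

Yang, Yang and Kenneth C. Land. 2006. "A Mixed Models Approach to the Age-Period-Cohort Analysis of Repeated Cross-Section Surveys, with an Application to Data on Trends in Verbal Test Scores." *Sociological Methodology* 36:75–97.
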